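# Finite-State Source–Channel Coding for Individual Sequences: The Capacity Lost to Limited Decoder Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

A deterministic source sequence is sent over a discrete memoryless channel of capacity $C$. The decoder is a periodically time-varying machine with $s$ states, and it also observes a noisy version of the source. Merhav (2021) bounded the expected distortion from below by an empirical Wyner–Ziv distortion–rate function, evaluated at $C$ plus two positive terms, one for the encoder states and one for the decoder states.

We remove the encoder term, for arbitrary encoders. Our main result is that, for channels of positive dispersion and distortion levels $D$ below a constant threshold, this term can be replaced by a *negative* one, of order $\min\{1,\sqrt{\ln(m/D)/m}\}$, where $m=1+\ln s$. This holds for every source sequence, period and delay, and the order is the best possible. For typical sequences of a memoryless source, operating at a gap $\epsilon$ from capacity takes $\Theta(\epsilon^{-2}\ln\frac1{\epsilon D})$ bits of decoder memory. The same proof shows that, at low distortion, the best source–channel block codes of length $N$ approach the Shannon limit at the rate $\Theta(\sqrt{(\ln N)/N})$. In that range, this answers a question of Kochman, Ordentlich and Polyanskiy.

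## 1. Introduction

The coding of individual sequences by finite-state machines goes back to Ziv [16] and to Ziv and Lempel [18]. In [17], Ziv considered the lossy transmission of a deterministic sequence over a probabilistic channel. Merhav [7] corrected and refined the converse for this semi-deterministic setting, allowing rather general encoders and periodically time-varying decoders. Merhav and Ziv [11] treated decoder side information when the main channel is clean.

These two lines were combined in [8], whose main theorem is our starting point. It bounds the expected distortion in terms of the Wyner–Ziv (W-Z) function of the empirical distribution of the source blocks. The model has since been carried over to wiretap channels [9] and to individual noise sequences [10].

In [7], [8] and [10], the decoder states enter the converse through a term that relaxes it, as if they added capacity. Such a bound cannot show that a small decoder falls short of the Shannon limit. For a typical sequence of a memoryless source, the bound of [8] does not exclude a decoder with a single state that attains this limit.

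In this work we prove that limited memory costs capacity, and we determine the order of the loss.

1. The bound of [8] holds for arbitrary encoders, without the term that depends on the encoder states and the sequence length (Theorem 1(a)).
2. At low distortion, a term of order $\min\{1,\sqrt{\ln(m/D)/m}\}$ can be subtracted from the capacity (Theorem 1(b)). Unlike the positive terms, it does not vanish as the period or the sequence length grows.
3. Finite-state encoders and decoders attain this order (Theorem 2).

The result also bears on a purely probabilistic problem. Pilc [12] showed that block codes of length $N$ come within $O(\sqrt{(\ln N)/N})$ of the optimal expected distortion. Kochman, Ordentlich and Polyanskiy [4] proved a lower bound of order $1/\sqrt N$ for a binary symmetric source and channel with bandwidth expansion, and left the correct order open. We show that Pilc's order is correct at low distortion, for every channel of positive dispersion, with or without side information. Related restrictions on the decoder have been studied in other models, including bounded delay [14] and bounded space under adversarial noise [2].

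Several of our tools are known. Comparison with a worse auxiliary channel is Haroutunian's method [3], which is also used in [8]. Comparing channels at distance about $1/\sqrt N$ in order to bound the expected distortion is the idea of [4]. We also use the GEXIT derivative formula of [6], a coupling bound on entropy in the spirit of [13], and, for achievability, the Poisson matching lemma of [5]. The proof adds two observations. First, a good reconstruction of the source yields a good reconstruction of the *channel input*, whatever the encoder is. Second, a nearly optimal decoder must keep working on a slightly worse channel.

Section 2 sets up the model. Section 3 recalls the bound of [8] and gives three lemmas. Section 4 contains the converse, and Section 5 shows that its order is tight. Section 6 treats block codes and inhomogeneous sequences.

## 2. Notation Conventions and Problem Formulation

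### 2.1 Notation Conventions

Capital letters denote random variables, and calligraphic letters denote alphabets, all of which are finite. Information is measured in nats. We write $h$ for the binary entropy function, $\|p-q\|=\frac12\sum_y|p(y)-q(y)|$ for the variational distance, and $x^+=\max\{x,0\}$.

The source, channel input and channel output alphabets, $\mathcal U$, $\mathcal X$ and $\mathcal Y$, have sizes $\alpha$, $\beta$ and $\gamma$. The side information alphabet is $\mathcal W$, and the reconstruction alphabet is $\mathcal V$, with $|\mathcal V|\ge2$. Let $M=\max\{\beta,\gamma,|\mathcal V|\}$ and

$$\Phi(p)=h(\min\{p,1/2\})+p\ln M,\qquad p\ge0 .$$

This function is continuous, increasing and concave, and $\Phi(0)=0$. We use Fano's inequality in the following form. For at most $\ell$ pairs $(\zeta_i,\zeta_i')$, where the two members of each pair share an alphabet of size at most $M$,

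$$\sum_i\Pr\{\zeta_i\ne\zeta_i'\}\le\ell p\quad\Longrightarrow\quad\sum_iH(\zeta_i|\zeta_i')\le\ell\,\Phi(p). \tag{1}$$

### 2.2 Problem Formulation

A deterministic sequence $u^n$ is encoded into a channel input $x^n$ that satisfies

$$\sum_{i=1}^n\phi(x_i)\le n\Gamma. \tag{2}$$

Here $\Gamma\ge0$, and the cost function is normalized so that $\min_x\phi(x)=0$. In [8], $x^n$ is produced by a periodically time-varying machine with $s_{\rm e}$ states. In our converse, $x^n$ is *any* sequence that satisfies (2).

The decoder receives the output $Y^n$ of a discrete memoryless channel (DMC) $P=P_{Y|X}$ fed by $x^n$. It also receives the output $W^n$ of an independent DMC $P_{W|U}$ fed by $u^n$. It has $s$ states, period $\ell$, delay $d\ge0$ and a fixed initial state, and it operates by

$$v_{i-d}=f_{i\bmod\ell}(w_i,y_i,z_i),\qquad z_{i+1}=g_{i\bmod\ell}(w_i,y_i,z_i).$$

We assume that $\ell$ divides $n$. Fidelity is measured by $\rho:\mathcal U\times\mathcal V\to[0,\rho_{\max}]$, extended additively to vectors. The converse does not depend on how the last $d$ symbols are reconstructed.

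Let $\Pi$ be the set of input distributions with expected cost at most $\Gamma$, and let $C=C(\Gamma)=\max_{\pi\in\Pi}I(\pi,P)$. Denote the set of maximizers by $\Pi^*$. They all induce the same output distribution, $q^*$. Some of our results require two assumptions.

**(A1)** The channel has positive dispersion:

$$\sigma^2=\min_{\pi\in\Pi^*}\sum_x\pi(x)\,{\rm Var}\left[\ln\frac{P(Y|x)}{q^*(Y)}\,\Big|\,X=x\right]>0 .$$

**(A2)** For every $u$ there is exactly one letter $v^*(u)$ with $\rho(u,v^*(u))=0$. The smallest positive value of $\rho$ is denoted by $\rho_{\min}$.

Assumption (A1) holds, for example, whenever $C>0$ and all transition probabilities are positive. Assumption (A2) holds for Hamming distortion, and for any metric on $\mathcal U=\mathcal V$.

A *constant* is a positive number that depends only on $P$, $\phi$, $\Gamma$, $\rho$ and the alphabet sizes. We assume that the rows $P(\cdot|x)$ are distinct. This loses no generality, because replacing each input letter by the cheapest letter with the same row preserves (2), the distortion, $C$ and (A1).

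## 3. Background and Preliminary Results

Let $U$ be a random vector in $\mathcal U^\ell$, and let $W$ be the corresponding output of the side information channel. The W-Z function [15] is

$$R^{\rm WZ}_{U|W}(D)=\frac1\ell\min I(U;A|W),$$

where $A\to U\to W$ is a Markov chain and $E\rho(U,G(A,W))\le\ell D$ for some function $G$. Any finite alphabet is allowed for $A$, and $\alpha^\ell+1$ letters suffice. This function is convex and non-increasing. The corresponding distortion–rate function is $D^{\rm WZ}_{U|W}$.

Let $\hat U^\ell$ have the empirical distribution of the $n/\ell$ non-overlapping $\ell$-blocks of $u^n$. Theorem 2 of [8] states that

$$\frac1n\sum_{i=1}^nE\rho(u_i,V_i)\ge D^{\rm WZ}_{\hat U^\ell|W^\ell}\left(C+\frac{\ln s}{\ell}+\frac{s_{\rm e}\alpha^\ell\ln\gamma}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big)\right)-\frac{\rho_{\max}d}{\ell}. \tag{3}$$

### 3.1 Block Systems

We first isolate the properties of the model that our proof uses. Fix $1\le k\le\ell$. Split $\{1,\dots,\ell\}$ into $J=\lceil\ell/k\rceil$ consecutive *windows* $I_1,\dots,I_J$ of length $k$, the last one possibly shorter. The source positions reconstructed during window $j$ form the set

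$$O_j=\{i\ge1:\ i+d\in I_j\}.$$

At most $d$ positions of the block belong to no $O_j$. The subscript $[j]$ denotes restriction to $I_j$ for channel vectors, and restriction to $O_j$ for source and reconstruction vectors.

A *block system with window length $k$* is a collection of finite random variables with the following properties.

- The vectors $U\in\mathcal U^\ell$ and $X\in\mathcal X^\ell$ are functions of a variable $T$, and $\sum_iE\phi(X_i)\le\ell\Gamma$.
- Given $T$, the variables $Z_0$, $W$ and $Y$ are independent, and $W$ and $Y$ are the outputs of the two DMCs fed by $U$ and $X$.
- Each of $Z_0,\dots,Z_{J-1}$ takes at most $s$ values. For $j\ge1$, $Z_j$ is a function of $(Z_{j-1},W,Y_{[j]})$.
- $V_{[j]}=F_j(Z_{j-1},W,Y_{[j]})$ for some functions $F_j$.

The distortion of the system is $\frac1\ell\sum_jE\rho(U_{[j]},V_{[j]})$.

The model of Section 2 gives a block system for every $k$. Let $T$ be uniform on $\{0,\dots,n/\ell-1\}$. Let $U,X,W,Y$ be the $T$-th blocks of the four sequences, let $Z_0$ be the decoder state at time $T\ell+1$, and let $Z_j$ be the state after window $j$. By periodicity, the decoding functions do not depend on $T$. The vector $U$ is distributed as $\hat U^\ell$, and the distortion of the block system is at most $\frac1n\sum_iE\rho(u_i,V_i)$.

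For a block system, write $R(\cdot)=R^{\rm WZ}_{U|W}(\cdot)$. Suppose that $A$ is conditionally independent of $W$ given $T$. Then $A\to U\to W$ is a Markov chain. Hence, if some function of $(A,W)$ reconstructs $U$ with expected distortion at most $\ell x$, then

$$\ell R(x)\le I(T;A|W)\le I(T;A). \tag{4}$$

We also use the standard bound $\sum_iI(X_i;Y_i)\le\ell C$. It follows from concavity and the cost constraint, and it holds for any DMC with its own capacity in place of $C$.

### 3.2 Three Lemmas

The first lemma supplies a family of slightly worse channels. It is proved in Appendix A.

**Lemma 1.** *Under (A1), there are constants $\nu$, $\tau$ and $t_0\le1/2$, and a function $\xi(x,y)$ with $|\xi|\le1$ and $\sum_yP(y|x)\xi(x,y)=0$ for all $x$, with the following property. For $0\le t\le t_0$, the channel*

$$Q_t(y|x)=P(y|x)\,[1-t\,\xi(x,y)]$$

*has capacity at most $C-\nu t$ at cost $\Gamma$, and any two of its rows are at variational distance at least $\tau$.*

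In the next two lemmas, $X=(X_i)$ is a channel input vector of any length, jointly distributed with finite variables $B$ and $S$. The vector $Y^t$ is the output of $Q_t$ fed by $X$, where $0\le t\le t_0$, and it is conditionally independent of $(B,S)$ given $X$. Lemma 2 is a consequence of the GEXIT formula [6], whose short derivation we include.

**Lemma 2.**

$$\left|\frac{d}{dt}I(X;Y^t|B)\right|\le2\sum_iH(X_i|B,Y^t).$$

*Proof.* Let $p_t$ denote the probabilities induced by $Q_t$. Their supports do not depend on $t$. We have $I(X;Y^t|B)=H(X|B)+E\ln p_t(X|B,Y^t)$. Let $\psi_i$ be $\partial_t\ln Q_t(y|x)$ evaluated at $(X_i,Y_i^t)$, so that $|\psi_i|\le2$. Since $\partial_t\ln p_t(x|b,y)$ has zero mean,

$$\frac d{dt}I(X;Y^t|B)=\sum_iE\big[\psi_i\ln p_t(X|B,Y^t)\big].$$

In the $i$-th term, write

$$\ln p_t(X|B,Y^t)=\ln p_t(X_i|B,Y^t)+\ln p_t(X|X_i,B,Y^t).$$

The last summand does not depend on $Y_i^t$. Also, $\psi_i$ has zero mean given $B$, $X$ and the other outputs. So the $i$-th term equals $E[\psi_i\ln p_t(X_i|B,Y^t)]$, whose absolute value is at most $2H(X_i|B,Y^t)$. ∎

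The third lemma concerns a receiver that approximately recovers $S$ and learns little else. It shows that such a receiver can approximately recover $X$. No continuity of the encoder is needed.

**Lemma 3.** *Let $V$ be a function of $(B,Y^t)$. There are functions $\hat X_i$ of $(B,Y^t)$ such that*

$$\sum_i\Pr\{\hat X_i\ne X_i\}\le\frac4{\tau^2}\Big[I(X;Y^t|B,S)+H(S|V)+H(V|S)\Big].$$

*Proof.* Write $Y=Y^t$ and $Q=Q_t$. Let $p_i$ be the conditional distribution of $Y_i$ given $(B,V,Y_1,\dots,Y_{i-1})$. Let $p_i'$ be its conditional distribution given these variables together with $(X,S)$. By the chain rule,

$$\sum_iE\,D(p_i'\|p_i)=I(X,S;Y|B,V)\le H(S|V)+I(X;Y|B,S,V)\le H(S|V)+I(X;Y|B,S).$$

The last step holds because $V$ is a function of $(B,Y)$. Next, since $H(Y|X)=H(Y|B,X,S)$,

$$\sum_iE\,D\big(p_i'\|Q(\cdot|X_i)\big)=H(Y|X)-H(Y|B,X,S,V)=I(V;Y|B,X,S)\le H(V|S).$$

The triangle inequality and Pinsker's inequality give

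$$\|p_i-Q(\cdot|X_i)\|^2\le D(p_i'\|p_i)+D\big(p_i'\|Q(\cdot|X_i)\big).$$

Let $\hat X_i$ be the input letter whose row of $Q$ is nearest to $p_i$. It is a function of $(B,Y)$. If $\hat X_i\neq X_i$, then $\|p_i-Q(\cdot|X_i)\|\ge\tau/2$. The claim follows from Markov's inequality. ∎

## 4. The Converse Theorem

**Theorem 1.** *Consider any $u^n$, any $x^n$ satisfying (2), and any decoder with $s$ states, period $\ell$ and delay $d$. Suppose that $\frac1n\sum_{i=1}^nE\rho(u_i,V_i)\le D$. Then*

$$R^{\rm WZ}_{\hat U^\ell|W^\ell}\left(D+\frac{\rho_{\max}d}{\ell}\right)\le C+\frac{\ln s}{\ell}-\Delta, \tag{5}$$

*where $\Delta$ may be chosen as follows.*

*(a) In all cases, $\Delta=0$.*

*(b) Under (A1) and (A2), there are constants $c$ and $D_0\le1/e$ such that, for $0<D\le D_0$,*

$$\Delta=c\cdot\min\left\{1,\sqrt{\frac{\ln(m/D)}{m}}\right\},\qquad m=1+\ln s .$$

**Discussion.**

In the form of (3), the theorem gives

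$$D\ge D^{\rm WZ}_{\hat U^\ell|W^\ell}\left(C+\frac{\ln s}\ell-\Delta\right)-\frac{\rho_{\max}d}{\ell}.$$

Thus the term $s_{\rm e}\alpha^\ell(\ln\gamma)/\sqrt n+o(1/\sqrt n)$ is replaced by $-\Delta$, and the rest of the bound is unchanged. The constants $c$ and $D_0$ do not depend on $u^n$, $P_{W|U}$, $n$, $\ell$, $d$ or $s$.

Every multiple of a period is a period. For a given decoder and a long sequence, the terms $(\ln s)/\ell$ and $d/\ell$ can therefore be made as small as we wish, while $\Delta$ stays fixed. The decoder then faces an effective capacity strictly below $C$.

Part (b) needs a restriction on the channel and one on $D$. To see this, take a binary sequence with uniform block statistics, Hamming distortion and no side information, and send it uncoded to a one-state decoder. Over a noiseless channel, the distortion is zero at a rate equal to capacity, so (A1) cannot be dropped. Over a binary symmetric channel with crossover probability $p$, (5) holds with equality for $D=p$ and $\Delta=0$ (see [1] for such matched pairs). Hence $D_0<p$ for that channel. We do not determine the best values of $D_0$ and $c$.

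The proof of (b) runs as follows. In each window, of length proportional to $m$, we replace $P$ by $Q_t$. This reduces the capacity by at least $\nu t$. We show that the distortion of a nearly optimal system remains small under this replacement. By Lemma 3, the channel input can then be estimated well, and by Lemma 2, the information received falls by at most $\nu t/2$. So the information received over $P$ was already below $C$ by at least $\nu t/2$.

*Proof of Theorem 1(a).* Consider any block system with distortion at most $D$, and put $D'=D+\rho_{\max}d/\ell$. From $A=(Z_0,Y)$ and $W$ one can compute every $V_{[j]}$. Filling the remaining positions arbitrarily gives distortion at most $D'$ per symbol. By (4),

$$\ell R(D')\le I(T;Z_0,Y|W)\le I(T;Z_0,Y)\le\ln s+\sum_iI(X_i;Y_i)\le\ln s+\ell C. \tag{6}$$

This proves (a). ∎

Part (b) will follow from a statement about block systems.

**Proposition 1.** *Under (A1) and (A2), there are constants $\theta\le t_0$ and $D_0\le1/e$ with the following property. Consider a block system with window length $k$ and distortion at most $D$, where $0<D\le D_0$ and $(J-1)\ln s\le\theta\ell$. Then*

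$$R(D')\le C+\frac{\ln s}{\ell}-\min\Big\{1,\frac\nu2\Big\}\,\eta,\qquad\text{where}\quad\eta=\min\left\{\theta,\sqrt{\frac{\ln(k/D)}{12k}}\right\}.$$

*Proof.* The constants $\theta$ and $D_0$ will be chosen in Step 4. Define

$$\epsilon=C+\frac{\ln s}\ell-R(D').$$

By (6), $\epsilon\ge0$. If $\epsilon>\eta$, there is nothing to prove, so we assume that $\epsilon\le\eta$.

Let $S_i=v^*(U_i)$, and let

$$B_j=(W,Z_0,V_{[1]},Z_1,\dots,V_{[j-1]},Z_{j-1}).$$

This is a function of $(W,Z_0,Y_{[1]},\dots,Y_{[j-1]})$. Hence $Y_{[j]}$ is conditionally independent of $(T,B_j)$ given $X_{[j]}$.

For $0<t\le\eta$, let $Y^t_{[j]}$ be a fresh output of $Q_t$ fed by $X_{[j]}$, and let $Y^0_{[j]}=Y_{[j]}$. Put

$$V^t_{[j]}=F_j(Z_{j-1},W,Y^t_{[j]}),\qquad\Psi(t)=\frac1\ell\sum_jI(X_{[j]};Y^t_{[j]}|B_j).$$

Throughout, $Z_{j-1}$ and $B_j$ come from the original system, which operates over $P$. By Lemma 1,

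$$\Psi(t)\le\frac1\ell\sum_iI(X_i;Y_i^t)\le C-\nu t. \tag{7}$$

**Step 1: The information received over $P$ is close to capacity.** By the first inequality of (6),

$$\ell R(D')\le\ln s+\sum_j\big[H(Y_{[j]}|W,Z_0,Y_{[1]},\dots,Y_{[j-1]})-H(Y_{[j]}|X_{[j]})\big]\le\ln s+\ell\,\Psi(0).$$

Therefore

$$\Psi(0)\ge C-\epsilon. \tag{8}$$

**Step 2: The distortion remains small over $Q_t$.** We claim that there is a constant $K$, independent of $\theta$ and $D_0$, such that

$$D^{(t)}:=\frac1\ell\sum_jE\rho(U_{[j]},V^t_{[j]})\le\rho_{\min}KD^{1/12},\qquad0\le t\le\eta. \tag{9}$$

Fix $t$. For each $x$, a maximal coupling gives a kernel $\Lambda(y'|x,y)$ that transforms $Q_t(\cdot|x)$ into $P(\cdot|x)$. It leaves $y$ unchanged with probability $\min\{1,P(y|x)/Q_t(y|x)\}\ge1-t$. Apply this kernel, independently in each coordinate, to $X$ and the *actual* output $Y$, and call the result $Y'$. By (1), $H(Y'|Y)\le\ell\Phi(t)$. Define

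$$V'_{[j]}=F_j(Z_{j-1},W,Y'_{[j]}),\qquad\delta_j=\rho(U_{[j]},V_{[j]})-\rho(U_{[j]},V'_{[j]}),\qquad\omega=\frac1\ell\sum_jE\delta_j^+ .$$

We first bound $D^{(t)}$ in terms of $\omega$. Let

$$L_j=\prod_{i\in I_j}\frac{Q_t(Y_i|X_i)}{P(Y_i|X_i)},$$

so that $EL_j^2\le(1+t^2)^k\le e^{kt^2}$. Reweighting by $L_j$ leaves the law of $(T,W,Z_{j-1})$ unchanged. Given these variables, it makes $Y_{[j]}$ an output of $Q_t$ and $Y'_{[j]}$ an output of $P$. Hence

$$E\rho(U_{[j]},V^t_{[j]})-E\rho(U_{[j]},V_{[j]})=E[L_j\delta_j]\le E[L_j\delta_j^+]\le\sqrt{e^{kt^2}\,|O_j|\,\rho_{\max}\,E\delta_j^+}.$$

Here we used the Cauchy–Schwarz inequality and $\delta_j^+\le|O_j|\rho_{\max}$. Summing over $j$ and applying Cauchy–Schwarz again,

$$D^{(t)}\le D+\sqrt{\rho_{\max}\,e^{kt^2}\omega}. \tag{10}$$

Clearly $\omega\le D$. To get a second bound on $\omega$, we construct a W-Z test channel whose receiver chooses the better of $V_{[j]}$ and $V'_{[j]}$.

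From each nonempty $O_j$, draw $r=\lceil k^{2/3}\rceil$ positions uniformly, with replacement and independently of everything else. Let $A$ consist of $Z_0$, $Y$, $Y'$, these positions, and the letters of $U$ at these positions. Given $T$, this variable is independent of $W$. Since $J\le2\ell/k$ and $r\le2k^{2/3}$, (6) gives

$$\frac1\ell I(T;A)\le C+\frac{\ln s}\ell+\Phi(t)+4k^{-1/3}\ln\alpha. \tag{11}$$

From $(A,W)$, the receiver computes all the states $Z_j$ and both candidates in each window. It also computes $\hat\delta_j$, defined as $|O_j|/r$ times the sum of $\rho(U_i,V_i)-\rho(U_i,V_i')$ over the sampled positions. Given $(T,Z_0,W,Y,Y')$, this is an unbiased estimate of $\delta_j$, with standard deviation at most $|O_j|\rho_{\max}k^{-1/3}$.

The receiver outputs $V'_{[j]}$ if $\hat\delta_j>0$, and $V_{[j]}$ otherwise. In window $j$ this lowers the distortion by

$$\delta_j\,1\{\hat\delta_j>0\}\ge\delta_j^+-|\hat\delta_j-\delta_j|.$$

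Its expected distortion per symbol is therefore at most $D'-p\rho_{\max}$, where $p=\omega/\rho_{\max}-k^{-1/3}\le1$.

Suppose that $p>0$, and erase $A$ independently with probability $p$. The distortion is then at most $D'$, and the mutual information in (11) is multiplied by $1-p$. By (4),

$$C+\frac{\ln s}\ell-\epsilon\le(1-p)\left[C+\frac{\ln s}\ell+\Phi(t)+4k^{-1/3}\ln\alpha\right].$$

So $pC\le\epsilon+\Phi(t)+4k^{-1/3}\ln\alpha$, which is also true if $p\le0$. Since $\epsilon\le\eta$, $t\le\eta$ and $C\ge\nu t_0$,

$$\omega\le\rho_{\max}\left[k^{-1/3}+\frac{\eta+\Phi(\eta)+4k^{-1/3}\ln\alpha}{\nu t_0}\right]. \tag{12}$$

By the definition of $\eta$, we have $e^{kt^2}\le(k/D)^{1/12}$. There are two cases.

- If $k\le1/D$, then $e^{kt^2}\omega\le D^{-1/6}\cdot D\le D^{1/6}$.
- If $k>1/D$, then $\eta\le\sqrt{(\ln k)/(6k)}$. Thus (12) gives $\omega\le K'k^{-1/3}$ for a constant $K'$ independent of $\theta$ and $D_0$. It follows that $e^{kt^2}\omega\le K'k^{-1/6}\le K'D^{1/6}$.

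In both cases, (10) proves (9).

By (A2), each position with $V_i^t\ne S_i$ incurs distortion at least $\rho_{\min}$. Therefore (9) and (1) give

$$\sum_j\big[H(S_{[j]}|V^t_{[j]})+H(V^t_{[j]}|S_{[j]})\big]\le2\ell\,\Phi(KD^{1/12}),\qquad0\le t\le\eta. \tag{13}$$

**Step 3: Each window carries little information beyond $S_{[j]}$.** The choice $A=(S_{[1]},\dots,S_{[J]})$ achieves distortion at most $D'$. By (4) and the chain rule,

$$\begin{aligned}
\ell R(D')&\le H(S_{[1]},\dots,S_{[J]}|W)\\
&\le H(B_J,V_{[J]}|W)+\sum_jH(S_{[j]}|V_{[j]})\\
&\le J\ln s+\sum_j\big[H(V_{[j]}|B_j)+H(S_{[j]}|V_{[j]})\big].
\end{aligned}$$

Since $V_{[j]}$ is a function of $(B_j,Y_{[j]})$,

$$H(V_{[j]}|B_j)\le I(S_{[j]};Y_{[j]}|B_j)+H(V_{[j]}|S_{[j]}).$$

Using $(J-1)\ln s\le\theta\ell$, and (13) at $t=0$, we obtain

$$\frac1\ell\sum_jI(S_{[j]};Y_{[j]}|B_j)\ge C-\epsilon-\theta-2\Phi(KD^{1/12}).$$

On the other hand, $\Psi(0)\le C$, and

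$$I(X_{[j]};Y_{[j]}|B_j)=I(S_{[j]};Y_{[j]}|B_j)+I(X_{[j]};Y_{[j]}|B_j,S_{[j]}).$$

Subtracting,

$$\frac1\ell\sum_jI(X_{[j]};Y_{[j]}|B_j,S_{[j]})\le\epsilon+\theta+2\Phi(KD^{1/12}).$$

By Lemma 2 with $B=(B_j,S_{[j]})$, replacing $Y$ by $Y^t$ increases the left side by at most $2t\ln\beta$. As $\epsilon$ and $t$ are at most $\theta$,

$$\frac1\ell\sum_jI(X_{[j]};Y^t_{[j]}|B_j,S_{[j]})\le2\theta(1+\ln\beta)+2\Phi(KD^{1/12}),\qquad0\le t\le\eta. \tag{14}$$

**Step 4: Conclusion.** Apply Lemma 3 in each window, with $B=B_j$, $S=S_{[j]}$ and $V=V^t_{[j]}$. By (13) and (14), the resulting estimates of the $\ell$ input letters have average error probability at most

$$p^*=\frac4{\tau^2}\Big[2\theta(1+\ln\beta)+4\Phi(KD_0^{1/12})\Big].$$

Choose $\theta$ and $D_0$ small enough that $\Phi(p^*)\le\nu/4$. By Lemma 2 and (1),

$$|\Psi'(t)|\le\frac2\ell\sum_j\sum_{i\in I_j}H(X_i|B_j,Y^t_{[j]})\le2\Phi(p^*)\le\frac\nu2,\qquad0\le t\le\eta .$$

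Together with (7) and (8), this gives

$$C-\epsilon\le\Psi(0)\le\Psi(\eta)+\frac{\nu\eta}2\le C-\frac{\nu\eta}2 .$$

Hence $\epsilon\ge\nu\eta/2$. ∎

*Proof of Theorem 1(b).* Take $k=\min\{\ell,\lceil m/\theta\rceil\}$. Either $J=1$, or $J-1\le\ell/k\le\theta\ell/m$. In both cases $(J-1)\ln s\le\theta\ell$, so Proposition 1 applies. Since $D\le1/e$, the function $x\mapsto\ln(x/D)/x$ is decreasing for $x\ge1$. As $k\le2m/\theta$,

$$\frac{\ln(k/D)}k\ge\frac\theta2\cdot\frac{\ln(m/D)}m .$$

This proves (b) with $c=\min\{1,\nu/2\}\cdot\min\{\theta,\sqrt{\theta/24}\}$. ∎

## 5. Tightness of the Bound

Call an infinite sequence $\mathbf u$ *$P_U$-normal* if, for every $L$, the empirical distribution of its non-overlapping $L$-blocks converges to $P_U^L$. Almost every realization of the memoryless source $P_U$ has this property. Let $R_1(D)$ be the single-letter W-Z function of $P_U\times P_{W|U}$. By [15], it is also the normalized W-Z function of $P_U^L$, for every $L$.

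Let $s^*(\mathbf u,D)$ be the smallest number of decoder states among all finite-state encoder–decoder pairs, of any period and delay, that satisfy (2) for every $n$ and achieve

$$\limsup_{n\to\infty}\frac1n\sum_{i=1}^nE\rho(u_i,V_i)\le D.$$

**Theorem 2.** *Assume (A1) and (A2). There are constants $c_-$, $c_+$ and $\epsilon_0$ with the following property. Let $\mathbf u$ be $P_U$-normal, let $0<D<D_0$, and put $\epsilon=C-R_1(D)$. If $0<\epsilon\le\epsilon_0$, then*

$$\frac{c_-}{\epsilon^2}\ln\frac1{\epsilon D}\ \le\ \ln s^*(\mathbf u,D)\ \le\ \frac{c_+}{\epsilon^2}\ln\frac1{\epsilon D}.$$

*If $\epsilon\le0$, no finite-state decoder achieves distortion $D$.*

**Discussion.**

The two bounds match uniformly in $\epsilon$ and $D$, so $\Delta$ in Theorem 1 has the correct order, including its logarithmic factor. For fixed $D$, the smallest achievable gap to capacity has order $\sqrt{(\ln\ln s)/\ln s}$. If $C-R_1(0)$ is positive and small, the best distortion decays polynomially in $s$, with an exponent of order $[C-R_1(0)]^2$. Neither conclusion follows from (3).

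For achievability we use a standard type of random coding estimate. We need constants that are uniform in the distortion level, so a proof is given in Appendix B.

**Lemma 4.** *There are constants $c_1$ and $K_1$ with the following property. Suppose that $R_1(D_1)\le C-\epsilon$, where $\epsilon>0$. Then, for every $N$, there are an encoder $\mathcal U^N\to\mathcal X^N$ and a decoder $\mathcal W^N\times\mathcal Y^N\to\mathcal V^N$ such that every codeword costs at most $N\Gamma$, and the expected distortion per symbol for the memoryless source $P_U$ is at most $D_1+K_1e^{-c_1N\epsilon^2}$.*

*Proof of Theorem 2.* For the lower bound, suppose that a decoder with $s$ states achieves $D$. Fix $D''\in(D,D_0]$ and a multiple $L$ of the period. Theorem 1(b) applies, with $L$ and $D''$, to all large multiples $n$ of $L$. Along a subsequence, the optimal test channels with $\alpha^L+1$ letters converge, and the reconstruction function is fixed. By normality,

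$$R_1\Big(D''+\frac{\rho_{\max}d}L\Big)\le C+\frac{\ln s}L-c\min\left\{1,\sqrt{\frac{\ln(m/D'')}m}\right\}.$$

Let $L\to\infty$ and $D''\downarrow D$. The convex function $R_1$ is continuous at $D>0$, so

$$\epsilon\ge c\min\left\{1,\sqrt{\frac{\ln(m/D)}m}\right\}.$$

In particular, $\epsilon>0$. If $\epsilon\le\epsilon_0<\min\{c,c^2,1/2\}$, then

$$m\ge c^2\epsilon^{-2}\ln(m/D)\ge c^2\epsilon^{-2}\ge1/\epsilon\ge2 .$$

Substituting $m\ge1/\epsilon$ into the logarithm, and using $\ln s\ge m/2$, gives the lower bound with $c_-=c^2/2$.

For the upper bound, put $x=\min\{D,\epsilon^2\}$ and $D_1=D-x$. With $S=v^*(U)$, we have $R_1(0)\le H(S|W)$. Fano's inequality gives $R_1(x)\ge H(S|W)-\Phi(x/\rho_{\min})$. By convexity,

$$R_1(D_1)-R_1(D)\le R_1(0)-R_1(x)\le\Phi(\epsilon^2/\rho_{\min})\le\epsilon/2,$$

provided that $\epsilon_0$ is small enough. Lemma 4, applied with $\epsilon/2$, gives a block code with distortion at most $D$ as soon as $K_1e^{-c_1N\epsilon^2/4}\le x$. This holds for some $N=O(\epsilon^{-2}\ln\frac1{\epsilon D})$.

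Implement this code with period $N$ and delay $2N$. During the first block, the encoder sends a letter of zero cost. During each later block, it sends the codeword of the preceding source block. It is a finite-state machine, and it satisfies (2) for every $n$.

The decoder stores its last $3N$ input pairs, so $\ln s=3N\ln(\gamma|\mathcal W|)$. During block $j+2$, it outputs the reconstruction of block $j$, using the side information of block $j$ and the channel output of block $j+1$. By normality, its average distortion on $\mathbf u$ converges to the expected distortion of the block code. ∎

## 6. Variations and Extensions

### 6.1 Block Codes for Memoryless Sources

Let $D_N$ be the least expected distortion of a block code of length $N$ for the memoryless source $P_U$, with decoder side information and expected cost at most $N\Gamma$. Its limit is $D^*=\min\{D\ge0:R_1(D)\le C\}$.

**Corollary 1.** *Under (A1) and (A2), if $0<D^*<D_0$, then*

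$$D_N-D^*=\Theta\left(\sqrt{\frac{\ln N}N}\right)\qquad\text{as }N\to\infty.$$

*Proof.* By continuity, $R_1(D^*)=C$. For $0<\epsilon\le C$, erasing the optimal auxiliary variable with probability $\epsilon/C$ shows that $R_1(D^*+\rho_{\max}\epsilon/C)\le C-\epsilon$. Lemma 4 with $\epsilon=\sqrt{(\ln N)/(c_1N)}$ gives the upper bound. In particular, $D_N\le D_0$ for large $N$.

A block code is a block system with $T=U$, $k=\ell=N$, $s=1$ and $d=0$, in which $F_1$ is the block decoder. By (6), $D_N\ge D^*>0$. Proposition 1 then gives, for large $N$,

$$C-R_1(D_N)\ge\min\Big\{1,\frac\nu2\Big\}\sqrt{\frac{\ln N}{12N}}.$$

By convexity and $R_1(0)\le\ln\alpha$, the left side is at most $(D_N-D^*)(\ln\alpha)/D^*$. ∎

The threshold $D_0$ does not depend on $P_U$. For Hamming distortion without side information, the corollary therefore covers every source whose entropy exceeds $C$ by a small enough amount.

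It also covers part of the binary problem of [4]. Let the source be binary symmetric, with Hamming distortion. Let one channel use consist of $b\ge2$ uses of a binary symmetric channel with crossover probability $p$. In Lemma 1, take $\xi=-1$ if the first bit is flipped, and $\xi=p/(1-p)$ otherwise. Then $Q_t$ raises the crossover probability of that bit to $p(1+t)$.

Let $p_0\in(0,1/2)$ solve $b[\ln2-h(p_0)]=\ln2$. The same $\nu$, $\tau$ and $t_0$ serve for all $p$ near $p_0$. In Proposition 1, the channel affects $D_0$ only through these numbers and the alphabet sizes. Since $D^*\downarrow0$ as $p\downarrow p_0$, the exact order is $\sqrt{(\ln N)/N}$ throughout an interval $p_0<p<p_1$. The order at larger distortion remains open.

### 6.2 Inhomogeneous Sequences

Since (6) contains no term that depends on the number of blocks, it can be applied to any subset of the blocks. This gives a further improvement of (3), which needs neither (A1), (A2) nor low distortion.

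Assume that there is no cost constraint. Partition the $n/\ell$ blocks into classes in any way. Let class $a$ contain a fraction $\lambda_a$ of the blocks, and let $\hat U_a^\ell$ have their empirical distribution. Drawing $T$ uniformly from class $a$ gives a block system. Applying (6) to each class and averaging,

$$\frac1n\sum_{i=1}^nE\rho(u_i,V_i)\ge\sum_a\lambda_a\,D^{\rm WZ}_{\hat U^\ell_a|W^\ell}\Big(C+\frac{\ln s}\ell\Big)-\frac{\rho_{\max}d}\ell. \tag{15}$$

As in the fixed-rate theory of [16] and [17], capacity left unused in one part of the sequence is not freely available in another.

For example, take a binary source, Hamming distortion, no side information and $C=\frac12\ln2$. Let half of the blocks be all-zero, and let the other half contain every binary $\ell$-word equally often. Then $H(\hat U^\ell)\le\ell C+\ln2$, so (3) is vacuous for every $s\ge2$. For large $\ell$, the bound (15) equals

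$$\frac12\,h^{-1}\Big(\frac{\ln2}2-\frac{\ln s}\ell\Big)-\frac d\ell,$$

which tends to about $0.055$.

## Appendix A

This appendix proves Lemma 1. If $P(\cdot|x)\ll q^*$ and $P(y|x)>0$, let

$$\xi(x,y)=a\left[\ln\frac{P(y|x)}{q^*(y)}-D\big(P(\cdot|x)\|q^*\big)\right],$$

and let $\xi(x,y)=0$ otherwise. Choose $a>0$ so that $|\xi|\le1$. Then $\sum_yP(y|x)\xi(x,y)=0$ for every $x$.

Each row of $Q_t$ is within distance $t/2$ of the corresponding row of $P$. Let $2\tau$ be the smallest distance between two rows of $P$. For $t\le\tau$, the rows of $Q_t$ are then at distance at least $\tau$ from each other.

Direct differentiation gives

$$\dot I(\pi,t):=\frac{\partial}{\partial t}I(\pi,Q_t)=-\sum_{x,y}\pi(x)P(y|x)\,\xi(x,y)\ln\frac{Q_t(y|x)}{(\pi Q_t)(y)} .$$

This function is continuous on $\Pi\times[0,1/2]$, because $\frac12\pi(x)P(y|x)\le(\pi Q_t)(y)\le1$. For $\pi\in\Pi^*$, we have $\dot I(\pi,0)\le-a\sigma^2$.

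Put $\nu=a\sigma^2/2$. Suppose that there are $t_r\downarrow0$ and $\pi_r\in\Pi$ with $I(\pi_r,Q_{t_r})>C-\nu t_r$. Along a subsequence, $\pi_r$ converges to some $\pi$, and by continuity $\pi\in\Pi^*$. By the mean value theorem, for some $t_r'\in[0,t_r]$,

$$I(\pi_r,Q_{t_r})=I(\pi_r,P)+t_r\dot I(\pi_r,t_r')\le C-t_r\,[2\nu-o(1)].$$

This is a contradiction. Hence the capacity of $Q_t$ is at most $C-\nu t$ for all sufficiently small $t$. ∎

## Appendix B

This appendix proves Lemma 4. We use the finite form of the Poisson matching lemma [5]. Let $\{\zeta_z\}$ be independent standard exponential variables indexed by a finite set. For a distribution $p$ on that set, let $z_p$ be the index that minimizes $\zeta_z/p(z)$. Then $z_p$ has distribution $p$, and for any other distribution $q$,

$$\Pr\{z_q\ne z\mid z_p=z\}\le\min\{1,\,p(z)/q(z)\}. \tag{B.1}$$

Indeed, when $p(z),q(z)>0$,

$$\Pr\{z_p=z_q=z\}=\left[\sum_{z'}\max\Big\{\frac{p(z')}{p(z)},\frac{q(z')}{q(z)}\Big\}\right]^{-1}\ge\left[\frac1{p(z)}+\frac1{q(z)}\right]^{-1}.$$

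Let $(A,G)$ attain $R_1(D_1)$. Let $(X,Y)\sim\pi\times P$, with $\pi\in\Pi^*$, be independent of $(U,A,W)$. Define

$$\iota=\ln\frac{P_{A|U}(A|U)}{P_{A|W}(A|W)}-\ln\frac{P_{X|Y}(X|Y)}{\pi(X)}=\ln\frac{P_{U|AW}(U|A,W)\,\pi(X)}{P_{U|W}(U|W)\,P_{X|Y}(X|Y)} .$$

Then $E\iota=R_1(D_1)-C\le-\epsilon$. In the last fraction, the reciprocals of the two probabilities of $U$ have expectations at most $\alpha$. Those of the two probabilities of $X$ have expectations at most $\beta$. Hölder's inequality thus gives $Ee^{|\iota|/4}\le\sqrt{\alpha\beta}$.

For $0\le\lambda\le1/8$, we have $e^{\lambda\iota}\le1+\lambda\iota+64\lambda^2e^{|\iota|/4}$. The value $\lambda=\epsilon/(128\sqrt{\alpha\beta})$ lies in this range, since $\epsilon\le\ln\beta$. For this value,

$$Ee^{\lambda\iota}\le e^{-c_1\epsilon^2},\qquad c_1=\frac1{256\sqrt{\alpha\beta}}. \tag{B.2}$$

Let $\mathcal E$ be the set of input words of cost at most $N\Gamma$. Its probability $\pi^N(\mathcal E)$ is positive for every $N$. By the central limit theorem, it is bounded below by a constant $\kappa$.

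Index the exponential variables by the pairs $z=(a^N,x^N)$. The encoder selects $z_p$ and transmits its second component, where

$$p(a^N,x^N)=P^N_{A|U}(a^N|u^N)\,\pi^N(x^N|\mathcal E).$$

The decoder selects $z_q$, where

$$q(a^N,x^N)=P^N_{A|W}(a^N|w^N)\,P^N_{X|Y}(x^N|y^N).$$

It then applies $G$, letter by letter, to the first component of $z_q$ and to $w^N$.

The source, the encoder's word $A^N$ and the side information have the product law of $(U,A,W)$. Given $U^N$ and $z_p$, the pair $(W^N,Y^N)$ is independent of the exponential variables, so (B.1) applies conditionally. With independent copies $\iota_1,\dots,\iota_N$ of $\iota$, (B.2) gives

$$\Pr\{z_q\ne z_p\}\le\kappa^{-2}E\min\Big\{1,e^{\sum_i\iota_i}\Big\}\le\kappa^{-2}\big(Ee^{\lambda\iota}\big)^N\le\kappa^{-2}e^{-c_1N\epsilon^2}.$$

The expected distortion is therefore at most $D_1+\rho_{\max}\kappa^{-2}e^{-c_1N\epsilon^2}$. Some realization of the exponential variables does at least this well, and all its codewords lie in $\mathcal E$. ∎
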